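\documentclass[reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\re}{Re}

\title{Two-row Young tableaux with walls of arbitrary period:\\
Classification and differential transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
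\maketitle

\begin{abstract}
Banderier and Wallner enumerated Young tableaux whose walls repeat a block of
shape $(2,2)$, leaving two models open. Liu, Liu, and Xin recently proved that
the exponential generating functions of these two models are differentially
transcendental. In this paper, we treat all blocks with two rows, of every
width. We divide them into four classes, which can be read off from the walls.
In two classes the counting sequence is P-recursive. In the other two, which we
call combs and zigzags, both the ordinary and the exponential generating
function are differentially transcendental. For a comb, the obstruction is the
transcendence of an abelian integral that governs the growth of the counts. For
a zigzag, it is the presence of infinitely many poles in the series normalized
by the number of cells.
\end{abstract}

\noindent
{\small\emph{2020 Mathematics subject classification}: Primary 05A15;
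Secondary 06A07, 11J81, 34M15.}

\noindent
{\small\emph{Keywords}: Young tableaux with walls; Linear extensions;
P-recursive; Differentially transcendental; Transfer operator; Periods.}

\section{Introduction}

\emph{Young tableaux with walls} were introduced by Banderier, Marchal, and
Wallner~\cite{BMW}. One marks some edges of a Young diagram with $m$ cells as
\emph{walls}, and writes $1,\dots,m$ in the cells. The labels must increase
from left to right and from bottom to top between adjacent cells, unless a wall
separates them. These objects also arise in the enumeration of tree-child
networks; see~\cite{LinEtAl}.

A \emph{block} $\mathcal B$ of width $k$ is a diagram of shape $(k,k)$ with a
set of walls. A wall may be placed on the right edge of any cell, and between
the two cells of any column, so there are $8^k$ blocks. Let $a_n$ be the number
of tableaux on $n$ copies of $\mathcal B$ placed side by side, with $a_0=1$. We
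consider the three series
\[
 O(t)=\sum_{n\ge0}a_nt^n,\qquad
 F(t)=\sum_{n\ge0}\frac{a_n}{n!}t^n,\qquad
 A(z)=\sum_{n\ge0}\frac{a_n}{(2kn)!}z^n.
\]

A series $f$ is \emph{D-algebraic} if $f,f',f'',\dots$ are algebraically
dependent over $\C(t)$, and \emph{differentially transcendental} otherwise. It
is \emph{D-finite} if they are linearly dependent. Each of $O$, $F$, and $A$ is
D-finite exactly when $(a_n)$ is \emph{P-recursive}, that is, when it satisfies
a linear recurrence with polynomial coefficients; see
\cite[Chapter~6]{EC2}.

Banderier and Wallner~\cite{BW} examined the $64$ blocks of width $2$. They
found product formulas, algebraic series, hypergeometric terms, and
trigonometric series. Up to symmetry, only two blocks resisted; they are called
Z2 and Z3. Liu, Liu, and Xin~\cite{LLX} proved that for these two blocks
$(a_n)$ is not P-recursive and $F(t)$ is differentially transcendental. For
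larger widths, Liu and Xin~\cite{LX} found the generating functions of a family
in which both rows increase. The purpose of this paper is to decide, for every
block, whether $(a_n)$ is P-recursive and whether $O$ and $F$ are D-algebraic.

To state the answer, repeat $\mathcal B$ indefinitely in both directions. Join
two adjacent cells by an edge when no wall separates them, and call the
resulting graph $G(\mathcal B)$. Its vertical edges are the \emph{rungs}. A row
is \emph{unbroken} if all its horizontal edges are present. Otherwise it is
\emph{broken}, and it falls into finite paths, called \emph{pieces}. The
\emph{root} of a piece is its leftmost cell if the piece is in the top row, and
its rightmost cell if the piece is in the bottom row. Every block belongs to
exactly one of the following classes.
\begin{itemize}
\item[(A)] Both rows are unbroken.
\item[(C)] Exactly one row is unbroken, and some piece of the other row meets a
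rung although its root does not. We call $\mathcal B$ a \emph{comb}.
\item[(Z)] Both rows are broken, and $G(\mathcal B)$ has an infinite component.
We call $\mathcal B$ a \emph{zigzag}.
\item[(H)] All remaining blocks.
\end{itemize}
Figure~\ref{fig:examples} shows two examples. Up to symmetry, the combs of
width $2$ are exactly Z2 and Z3, and there is one zigzag of width $2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.9cm,y=.9cm,thick]
\draw (1,0)--(6,0);
\draw (1,1)--(3,1)--(3,0);
\draw (4,1)--(6,1)--(6,0);
\foreach \j in {1,...,6}{\fill (\j,0) circle(2pt);\fill (\j,1) circle(2pt);}
\begin{scope}[xshift=7cm]
\draw (1,0)--(3,0) (4,0)--(6,0) (1,1)--(2,1) (3,1)--(5,1);
\foreach \j in {1,...,6}{\draw (\j,0)--(\j,1);
 \fill (\j,0) circle(2pt);\fill (\j,1) circle(2pt);}
\end{scope}
\end{tikzpicture}
\caption{Two periods of a comb (left) and of a zigzag (right), both of width
$3$. Labels increase rightward and upward along the edges.}
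\label{fig:examples}
\end{figure}

\begin{theorem}\label{thm:main}
Let $\mathcal B$ be a two-row block of any width.
\begin{enumerate}
\item In class \textup{(A)}, the series $O(t)$ is algebraic.
\item In class \textup{(H)}, the ratio $a_{n+1}/a_n$ is a rational function of
$n$ for all large $n$.
\item In classes \textup{(C)} and \textup{(Z)}, both $O(t)$ and $F(t)$ are
differentially transcendental.
\end{enumerate}
Consequently, the following are equivalent: $(a_n)$ is P-recursive; $O(t)$ is
D-algebraic; $F(t)$ is D-algebraic; $\mathcal B$ is neither a comb nor a
zigzag.
\end{theorem}

Thus no two-row block has a series $O$ or $F$ that is D-algebraic without being
D-finite. Part (iii) rests on two results, one for each class.

\begin{theorem}\label{thm:comb}
Let $\mathcal B$ be a comb of width $k$, and let $Q\in\Q[x]$ be the polynomial
defined in \eqref{eq:Q}. Then
\[
 \lim_{n\to\infty}\left(\frac{(kn)!}{(2kn)!}\,a_n\right)^{1/n}=L^k,
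 \qquad L=\int_0^1Q(x)^{1/k}\dd x,
\]
and the number $L$ is transcendental.
\end{theorem}

\begin{theorem}\label{thm:zigzag}
Let $\mathcal B$ be a zigzag. Then $A(z)$ extends to a meromorphic function on
$\C$ with infinitely many poles.
\end{theorem}

For Z2 and Z3 one has $Q=(1-x^2)/2$ and $L^2=\pi^2/32$, the constant found
in~\cite{LLX}. In general $L$ is an abelian integral on a curve of arbitrarily
large genus, and we use W\"ustholz's analytic subgroup theorem in place of the
transcendence of $\pi$. Zigzags need a different argument, because the growth
of their counts is governed by an eigenvalue about which we have no arithmetic
information.

We do not decide when $A(z)$ is D-algebraic. The answer must differ from the
one in Theorem~\ref{thm:main}: the trigonometric formula of~\cite{BW} shows
that $A(z)$ is D-algebraic for the zigzag of width $2$.

The paper has four further sections. Section~\ref{sec:posets} sets up the
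posets and settles classes (A) and (H). Theorems~\ref{thm:comb}
and~\ref{thm:zigzag} are proved in Sections~\ref{sec:comb}
and~\ref{sec:zigzag}. Section~\ref{sec:dt} gives two criteria for differential
transcendence and completes the proof of Theorem~\ref{thm:main}.

\section{The posets and the P-recursive classes}\label{sec:posets}

\subsection{Order relations and order polytopes}

Denote the cells of column $i$ by $x_i$ (bottom) and $y_i$ (top). The edges of
$G(\mathcal B)$ in columns $1,\dots,kn$, directed rightward and upward,
generate a poset $P_n$ with $a_n$ linear extensions. A \emph{filling} of a
poset is an order-preserving map to $[0,1]$. We use the same letter for a cell
and its value. By Stanley's formula~\cite[Corollary~4.2]{St86}, the fillings of
$P_n$ have volume
\[
 c_n=\frac{a_n}{(2kn)!}.
\]
Computing this volume by successive integration is the density method
of~\cite{BMW,BW}.

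Turning a tableau through a half-turn and reversing the order of its labels
exchanges the two rows. This preserves $a_n$ and the four classes. So when
exactly one row is unbroken, we may assume that it is the bottom row. In that
case
\begin{equation}\label{eq:density}
 c_n=\int_{0<x_1<\dots<x_{kn}<1}\ \prod_\pi W_\pi\dd x_1\cdots\dd x_{kn}.
\end{equation}
Here $\pi$ runs over the pieces of the top row, cut down to columns
$1,\dots,kn$, and $W_\pi$ is the volume of the fillings of $\pi$ that respect
the rungs. On the simplex, $W_\pi$ is a polynomial in the $x_i$ below $\pi$. It
takes values in $[0,1]$ and is weakly decreasing in each variable.

Let $e\le k$ be the last column of the first piece. For $1\le g\le n-1$, we
call the columns $e+(g-1)k+1,\dots,e+gk$ the $g$-th \emph{group}. Each group
carries one full period of uncut pieces.

\subsection{Classes (A) and (H)}

\begin{proposition}\label{prop:easy}
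Parts \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
In class (A), read the labels in increasing order and record the row of each as
a letter $X$ (bottom) or $Y$ (top). The tableaux correspond to the words with
$kn$ letters of each kind in which, whenever column $i$ has a rung, the $i$-th
$Y$ is preceded by more $X$'s than $Y$'s. A deterministic pushdown automaton
recognizes these words. It stores the difference of the two letter counts on
its stack, and keeps the sign of this difference and the number of $Y$'s modulo
$k$ in its state. The language is therefore unambiguous and context-free, and
$O(t)$ is algebraic by the Chomsky--Sch\"utzenberger theorem~\cite{CS}.

Now let $\mathcal B$ be in class (H). Suppose first that both rows are broken.
Then $G(\mathcal B)$ has finitely many components up to translation by periods,
and all are finite. For large $n$, the poset $P_{n+1}$ is isomorphic to the
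disjoint union of $P_n$ and one component of each kind. Volumes multiply over
disjoint unions, so $c_{n+1}/c_n$ is eventually constant.

Suppose next that the bottom row is unbroken. Every piece has either no rung or
a rung at its root. In the first case $W_\pi$ is constant. In the second, all
cells of $\pi$ lie above a bottom cell, so $W_\pi$ is homogeneous in the
variables $1-x_i$. Cutting a piece on the right preserves these properties.
Hence only the first piece can have an inhomogeneous weight.

Evaluate \eqref{eq:density} from right to left. The columns after the last
group contribute a multiple of $(1-x)^{s_0}$, where $x$ is the last remaining
variable and $s_0$ does not depend on $n$. Integration over a group sends
$(1-x)^s$ to $r(s)(1-x)^{s+m}$, with a fixed integer $m$ and a fixed rational
function $r$. The first $e$ columns contribute a rational function of the final
exponent. Thus $c_n=R(n)\prod_{i=0}^{n-2}r(s_0+mi)$ with $R$ rational, and (ii)
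follows.
\end{proof}

\section{Combs and the proof of Theorem~\ref{thm:comb}}\label{sec:comb}

Throughout this section, $\mathcal B$ is a comb with unbroken bottom row. For
an uncut piece $\pi$ of length $j$, put $q_\pi(x)=W_\pi(x,\dots,x)$. If $\pi$
has no rung, then $q_\pi=1/j!$. Otherwise, suppose that $\pi$ has $\alpha$
cells before its first rung, and let $\beta=j-1-\alpha$. Then
\begin{equation}\label{eq:q}
 q_\pi(x)=\int_x^1\frac{y^\alpha(1-y)^\beta}{\alpha!\,\beta!}\dd y
 =\frac1{j!}\sum_{i=0}^{\alpha}\binom ji x^i(1-x)^{j-i}.
\end{equation}
By the definition of a comb, $\alpha\ge1$ for some piece. In particular
$k\ge2$. Set
\begin{equation}\label{eq:Q}
 Q(x)=\prod_{\pi\text{ in one period}}q_\pi(x),\qquad v(x)=Q(x)^{1/k}.
\end{equation}
The degree $d$ of $Q$ is at most $k$. The function $v$ decreases on $[0,1]$,
with $0<v\le1$ on $[0,1)$ and $v(1)=0$.

\subsection{The growth constant}

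The following comparison extends the one used for Z2 and Z3 in~\cite{LLX}. Let
$U_g$ be the product of the weights in the $g$-th group. By monotonicity, $U_g$
lies between the values of $Q$ at the last and the first variable of that
group. Therefore
\[
 \prod_{i\in\text{group }g+1}v(x_i)\ \le\ U_g\ \le
 \prod_{i\in\text{group }g-1}v(x_i),
\]
whenever the groups in question exist. Use the upper bound for
$2\le g\le n-1$, bound all other weights by $1$, and let the variables outside
groups $1,\dots,n-2$ range freely over $[0,1]$. The remaining integrand is
symmetric, so
\[
 c_n\le\frac{L^{k(n-2)}}{(k(n-2))!}.
\]

Next fix $b<1$ and restrict \eqref{eq:density} to $x_{kn}<b$. Use the lower
bound for $1\le g\le n-2$. The other weights are bounded in number, and each is
at least $(1-b)^k/k!$. Since $v\le1$, there is $C_b>0$ such that
\[
 c_n\ge\frac{C_b}{(kn)!}\left(\int_0^bv(x)\dd x\right)^{kn}.
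\]
Taking $n$-th roots and then letting $b\to1$ gives the limit in
Theorem~\ref{thm:comb}.

\subsection{Transcendence of the growth constant}

We use W\"ustholz's analytic subgroup theorem in the following form; see
\cite{Wu} and \cite[Chapter~6]{HW}. Let $G$ be a connected commutative
algebraic group over $\Qbar$, and let $u\in\Lie G(\C)$ satisfy
$\exp u\in G(\Qbar)$. Then the smallest $\Qbar$-subspace of $\Lie G$ whose
complex span contains $u$ is the Lie algebra of a connected algebraic subgroup.
The next lemma is a known consequence, whose proof we include.

\begin{lemma}\label{lem:period}
Let $X$ be a smooth projective curve over $\Qbar$, and let $\eta$ be a rational
differential on $X$, defined over $\Qbar$, with at most simple poles. Let
$\gamma$ be a path with algebraic endpoints that avoids the poles. Then
$\int_\gamma\eta$ is zero or transcendental.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the reduced divisor of poles, and let $J$ be the
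generalized Jacobian of $(X,\mathfrak m)$. It is a semi-abelian variety, and
$\Lie J$ is dual to $H^0(X,\Omega^1(\mathfrak m))$. Integration along $\gamma$
defines $u_\gamma\in\Lie J(\C)$, and $\exp u_\gamma$ is the class of the
boundary of $\gamma$, which is an algebraic point; see \cite[Chapter~V]{Serre}.

Suppose that $I=\int_\gamma\eta$ is algebraic. Apply the theorem to
$G=\mathbb G_a\times J$ and $u=(I,u_\gamma)$. We obtain a connected subgroup
$H$ with $u\in\Lie H(\C)$ and $\Lie H\subseteq\{(\eta(\xi),\xi):\xi\in\Lie J\}$.
The projection $H\to J$ has finite kernel, so $H$ is semi-abelian. Every
homomorphism from $H$ to $\mathbb G_a$ is then trivial. Hence $I=0$.
\end{proof}

Let $r_1,\dots,r_d$ be the roots of $Q$ with multiplicity, and let
$\bar r\in\Q$ be their mean. Logarithmic differentiation of $v$ gives
\begin{equation}\label{eq:eta}
 \mathrm d\bigl((x-\bar r)v\bigr)=\Bigl(1+\frac dk\Bigr)v\dd x+\eta,
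 \qquad
 \eta=\frac vk\sum_{i=1}^d\frac{r_i-\bar r}{x-r_i}\dd x.
\end{equation}
Regard $\eta$ as a differential on the curve with function field $\Qbar(x,v)$.
Above a root $r_i$, the zero of $v$ cancels the simple pole of
$\mathrm dx/(x-r_i)$. So $\eta$ has no pole above a finite value of $x$. Above
infinity, the sum in \eqref{eq:eta} is $O(x^{-2})$, and $v=O(x)$ because
$d\le k$. Thus $\eta$ has at most simple poles. Integration over $[0,1]$ yields
\begin{equation}\label{eq:I}
 \int_0^1\eta=\bar r\,v(0)-\Bigl(1+\frac dk\Bigr)L.
\end{equation}

We claim that this number is negative. The second expression in \eqref{eq:q}
gives $q_\pi(x)\ge q_\pi(0)(1-x)^j$. Hence $v(x)\ge v(0)(1-x)^{d/k}$, and so
$(1+d/k)L\ge v(0)$. On the other hand, the roots of a polynomial of degree at
least $2$ have the same mean as those of its derivative. By \eqref{eq:q}, the
roots of $q_\pi$ therefore have mean $\beta/(\alpha+\beta)$ if $j\ge2$. If
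$j=1$, the only root is $1$. All these means are at most $1$, and one of them
is smaller because some piece has $\alpha\ge1$. Thus $\bar r<1$, which proves
the claim.

By Lemma~\ref{lem:period}, the number \eqref{eq:I} is transcendental. Since
$v(0)$ is algebraic, $L$ is transcendental. This proves
Theorem~\ref{thm:comb}.

\section{Zigzags and the proof of Theorem~\ref{thm:zigzag}}\label{sec:zigzag}

We express $A(z)$ through a transfer operator, as is done for diagonal strips
in~\cite{BR} and for consecutive patterns in~\cite{EKP}. The difficulty is that
an eigenvalue of this operator need not produce a pole. We shall obtain a
quotient of two determinants, and show that their large zeros lie in opposite
half-planes.

We write $\langle u,v\rangle=\int_0^1uv$, and denote transposes for this
bilinear form by a star.

\subsection{Volterra operators attached to posets}

Let $K(t,x)$ be a polynomial that is nonnegative for $0\le t\le x\le1$, and let
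\[
 (Vf)(x)=\int_0^xK(t,x)f(t)\dd t.
\]
We say that $V$ has \emph{type} $(p,m,m')$ if the following conditions hold.
\begin{enumerate}
\item $K(t,x)=\kappa(t,x)(x-t)^{p-1}/(p-1)!$ for a polynomial $\kappa$, and
$Q(x)=\kappa(x,x)$ is positive on $(0,1)$.
\item $K$ vanishes to total order $m-1$ at $(0,0)$, and to total order $m'-1$
at $(1,1)$.
\item $Q$ vanishes to order exactly $m-p$ at $0$, and to order exactly $m'-p$
at $1$.
\end{enumerate}
In this section $Q$ always denotes the polynomial in (i). Under composition
these polynomials multiply and the types add. Conjugating $V^*$ by
$x\mapsto1-x$ gives an operator of type $(p,m',m)$.

Let $\hat K$ be the homogeneous part of $K$ of degree $m-1$, and let $Q_0$ be
the lowest nonzero coefficient of $Q$. Since $\hat K$ is nonzero and is
nonnegative for $0\le t\le x$, we have
\begin{equation}\label{eq:r}
 Vx^s=r(s)x^{s+m}+O(x^{s+m+1}),\qquad r(s)=\int_0^1\hat K(t,1)t^s\dd t>0,
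\end{equation}
and $r(s)\sim Q_0s^{-p}$ as $s\to\infty$. So $V$ raises the order of vanishing
at $0$ by exactly $m$. Likewise, $V^*$ raises the order at $1$ by exactly $m'$.

\begin{lemma}\label{lem:poset}
Let $a\le b$ be elements of a finite poset. Let $p$, $m$, and $m'$ be the sizes
of the interval $[a,b]$, the down-set of $b$, and the up-set of $a$. For
$t<x$, let $K(t,x)$ be the volume of the fillings with $a>t$ and $b=x$. Then
$K$ defines an operator of type $(p,m,m')$, and $K(0,x)$ has order $m-1$ at
$0$.
\end{lemma}

\begin{proof}
Sort the elements other than $b$ into the intervals $(0,t)$, $(t,x)$, and
$(x,1)$. This writes $K$ as a nonnegative combination of terms
$t^\alpha(x-t)^\beta(1-x)^\gamma$. In every term that occurs,
\[
 \beta\ge p-1,\qquad \alpha+\beta\ge m-1,\qquad \beta+\gamma\ge m'-1.
\]
Place $[a,b)$ in $(t,x)$, the rest of the down-set of $b$ below $t$, and
everything else above $x$. This gives equality in the first two bounds. The
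dual placement gives equality in the first and third. Finally, placing all
elements smaller than $b$ in $(t,x)$, and the rest above $x$, gives a term with
$\alpha=0$ and $\beta=m-1$. No cancellation is possible, and the assertions
follow.
\end{proof}

The following estimate is the analytic core of the proof. It is proved in
Section~\ref{subsec:estimate}.

\begin{proposition}\label{prop:estimate}
Let $V$ have type $(p,m,m')$, and let $1\le\nu\le p/2$. Let $v_1,\dots,v_\nu$
be nonzero polynomials whose orders at $0$ are distinct modulo $m$. Let
$u_1,\dots,u_\nu$ be nonzero polynomials whose orders at $1$ are distinct
modulo $m'$. Put
\[
 \mathbf M(z)=\bigl(\langle u_b,(1-zV)^{-1}v_a\rangle\bigr)_{1\le b,a\le\nu}.
\]
Then there is $c>0$ such that
$|\mathbf M(z)\gamma|\ge\exp(c|z|^{1/p})\,|\gamma|$ for all $\gamma\in\C^\nu$
and all sufficiently large $z$ with $(-1)^{\nu-1}\re z\ge0$.
\end{proposition}

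\subsection{The transfer operator}

Let $\mathcal B$ be a zigzag. Between two consecutive columns, at least one of
the two horizontal edges is present. If exactly one is present, we call it a
\emph{link}. Cutting at the links divides the strip into \emph{segments}. A
segment of width $j$ consists of two chains of length $j$ and some rungs. Its
\emph{entrance} and \emph{exit} are its cells on the incoming and the outgoing
link.

A segment is \emph{falling} if its entrance is in the top row and its exit is
in the bottom row. It is \emph{rising} in the opposite case. Every falling or
rising segment has a rung, since $G(\mathcal B)$ has an infinite component.
Both rows contain links, and falling and rising segments alternate. So a period
contains the same number $h\ge1$ of each, and $k\ge2h$.

Let $\sigma_0$ be the segment containing column $1$. Let
$\sigma_1,\dots,\sigma_l$ be the segments of the next period, so that $l\ge2$
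and $\sigma_l$ is a translate of $\sigma_0$. Write $j_i$ for the width of
$\sigma_i$, and $\mathcal I\subseteq\{1,\dots,l\}$ for the set of indices of
falling segments. Let $K_i(t,x)$ be the volume of the fillings of $\sigma_i$
with entrance greater than $t$ and exit equal to $x$. We identify a kernel with
the integral operator on $[0,1]$ that it defines.

If $\sigma_i$ is not falling, its entrance is less than or equal to its exit.
Then Lemma~\ref{lem:poset} applies, and $V_i=K_i$ has a type
$(p_i,m_i,m_i')$. We have $p_i\ge j_i$, and $p_i\ge j_i+1$ if $\sigma_i$ is
rising.

If $\sigma_i$ is falling, with width $j=j_i$, we first ignore its rungs and
then subtract the fillings that violate one. Reversing relations in this way is
a familiar device; compare~\cite{GGMM}. It gives
\begin{equation}\label{eq:fall}
 K_i(t,x)=\frac{(1-t)^j}{j!}\,\frac{x^{j-1}}{(j-1)!}-V_i(t,x).
\end{equation}
Number the columns of $\sigma_i$ by $1,\dots,j$, and classify the subtracted
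fillings by the first violated rung. If this rung is in column $g$, we obtain
the fillings of a poset containing the chain
\[
 y_1<\dots<y_g<x_g<\dots<x_j
\]
from the entrance to the exit. In Lemma~\ref{lem:poset}, this poset has
parameters $(j+1,\,j+g,\,2j-g+1)$. Summing these nonnegative kernels, we see
that $V_i$ has a type $(p_i,m_i,m_i')$ with
\begin{equation}\label{eq:falltype}
 p_i=j_i+1,\qquad m_i>j_i,\qquad m_i'>j_i,
\end{equation}
and that $V_i(0,x)$ has order $m_i-1$ at $0$.

Put $T=K_l\cdots K_1$ and $V=V_l\cdots V_1$. The type $(p,m,m')$ of $V$
satisfies
\begin{equation}\label{eq:pbig}
 p\ge k+2h\ge4h\ge2(h+1).
\end{equation}
For $i\in\mathcal I$, define the polynomials
\[
 v_i=V_l\cdots V_{i+1}\,x^{j_i-1},\qquad
 u_i=V_1^*\cdots V_{i-1}^*\,(1-x)^{j_i}.
\]
Insert \eqref{eq:fall} in $T$ and expand. Collect the terms according to the
first index $b$ and the last index $a$ at which the rank-one summand is chosen.
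We obtain
\begin{equation}\label{eq:T}
 Tf=(-1)^hVf+\sum_{a,b\in\mathcal I}\Gamma_{ab}\langle u_b,f\rangle v_a.
\end{equation}
The matrix $\Gamma$ is triangular with diagonal entries
$\pm1/(j_a!(j_a-1)!)$, so it is invertible.

It remains to describe the two ends of the strip. Cut $\sigma_0$ down to the
columns $\ge1$, and let $v_0(x)$ be the volume of its fillings with exit $x$.
Let $\sigma_e$ be the segment containing column $k$, where $e\in\{l-1,l\}$. Cut
it down to the columns $\le k$, and let $u_*(x)$ be the volume of its fillings
with entrance greater than $x$. With $u_0=K_1^*\cdots K_{e-1}^*u_*$, we have
\begin{equation}\label{eq:cn}
 c_n=\langle u_0,T^{n-1}v_0\rangle\qquad(n\ge1).
\end{equation}

\begin{lemma}\label{lem:orders}
The orders at $0$ of the $v_i$, $i\in\mathcal I$, are distinct modulo $m$. One
can subtract from $v_0$ a linear combination of these $v_i$ so that the result
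is nonzero and its order lies in a further residue class. The same holds for
the $u_i$, their orders at $1$, and the modulus $m'$.
\end{lemma}

\begin{proof}
Put $M_i=m_1+\dots+m_i$. By \eqref{eq:r} and \eqref{eq:falltype}, the order of
$v_i$ is $m-M_i+j_i-1$, which lies in $[m-M_i,\,m-M_{i-1})$. For $1\le i\le l$
these intervals partition $[0,m)$.

The order of $v_0$ is one less than the size of the down-set of the exit in the
cut segment $\sigma_0$. It therefore lies in the last interval $[0,m_l)$. A
coincidence of orders is possible only if $\sigma_l$ is falling. In that case
the down-set is the bottom chain, so the orders of $v_0$ and $v_l$ agree only
if nothing has been cut from $\sigma_0$. Then \eqref{eq:fall} gives
\[
 v_0(x)=K_l(0,x)=\frac{v_l(x)}{j_l!(j_l-1)!}-V_l(0,x).
\]
The last term has order $m_l-1$, which lies in $[0,m_l)$ and exceeds $j_l-1$.

Now put $M_i'=m_1'+\dots+m_i'$. The order of $u_i$ at $1$ is $M'_{i-1}+j_i$,
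which lies in $(M'_{i-1},M_i']$. These intervals partition $(0,m']$. Expanding
as in \eqref{eq:T}, we find that $u_0$ equals $\pm V_1^*\cdots V_{e-1}^*u_*$
modulo the $u_i$ with $i<e$. The order of $u_*$ at $1$ is the size of the
up-set of the entrance in the cut segment $\sigma_e$, which lies in
$[1,m_e']$. As before, a coincidence occurs only if $\sigma_e$ is falling and
uncut. In that case $u_*=K_e^*1=(1-x)^{j_e}/j_e!^2-V_e^*1$, and the last term
has order $m_e'>j_e$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:zigzag} by two determinants}

Consider the matrix
\[
 \mathbf N(z)=\bigl(\langle u_b,(1-(-1)^hzV)^{-1}v_a\rangle\bigr)
 _{b,a\in\{0\}\cup\mathcal I},
\]
and let $\mathbf N_*(z)$ be its submatrix indexed by $\mathcal I$. The kernel
of $V^n$ is bounded by $C^n/(pn-1)!$ for some $C$. So the entries are entire
functions of order at most $1/p$. Define
\[
 D_0(z)=\det\bigl(\mathbf N_*(z)-z^{-1}\Gamma^{-1}\bigr),\qquad
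 D_1(z)=\det\left(\mathbf N(z)-
 \begin{pmatrix}0&0\\0&z^{-1}\Gamma^{-1}\end{pmatrix}\right).
\]
For small $z\ne0$, let $f=(1-zT)^{-1}v_0$. By \eqref{eq:T},
\[
 f=(1-(-1)^hzV)^{-1}\Bigl(v_0+\sum_{a\in\mathcal I}\gamma_av_a\Bigr),
 \qquad \gamma=z\Gamma\bigl(\langle u_b,f\rangle\bigr)_{b\in\mathcal I}.
\]
Pairing with the $u_b$ and eliminating $\gamma$ expresses
$\langle u_0,f\rangle$ as a Schur complement. With \eqref{eq:cn}, this gives
\begin{equation}\label{eq:quotient}
 A(z)=1+z\,\frac{D_1(z)}{D_0(z)}.
\end{equation}

By \eqref{eq:pbig} and Lemma~\ref{lem:orders},
Proposition~\ref{prop:estimate} applies to $\mathbf N_*$ with $\nu=h$. After
constant row and column operations, it also applies to $\mathbf N$ with
$\nu=h+1$. The variable is $(-1)^hz$ in both cases. So the first estimate holds
for $\re z\le0$ and the second for $\re z\ge0$. The perturbation
$z^{-1}\Gamma^{-1}$ is negligible in these estimates. Consequently, for large
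$|z|$,
\[
 |D_0(z)|\ge\exp(c'|z|^{1/p})\quad\text{if }\re z\le0,
 \qquad
 D_1(z)\ne0\quad\text{if }\re z\ge0,
\]
with some $c'>0$.

Thus $z^hD_0(z)$ is an entire function of order less than $1$ that is not a
polynomial. By Hadamard's factorization theorem, it has infinitely many zeros.
All but finitely many lie in the right half-plane and are not zeros of $D_1$.
By \eqref{eq:quotient}, these are poles of $A$. This proves
Theorem~\ref{thm:zigzag}, subject to Proposition~\ref{prop:estimate}.

\subsection{Proof of Proposition~\ref{prop:estimate}}\label{subsec:estimate}

We pass to a first-order system with a large parameter, in the spirit of
Birkhoff's treatment of boundary problems~\cite{Bir}. Since $Q$ may vanish at
$0$ and at $1$, the endpoints require separate care.

Write $z=w^p\ee^{\ii\phi}$ with $w>0$ and $|\phi-(\nu-1)\pi|\le\pi/2$. Put
$\mu_j=\ee^{\ii(\phi-2\pi j)/p}$ for $0\le j<p$. Since $\nu\le p/2$, we can fix
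constants $0<\rho<\rho_+$, independent of $\phi$, such that
\[
 \re\mu_j\ge\rho_+=\cos\frac{(\nu-\frac12)\pi}{p}\quad(j<\nu),
 \qquad
 \re\mu_j\le\cos\frac{(\nu+\frac12)\pi}{p}<\rho\quad(j\ge\nu).
\]

Choose $d$ larger than the degrees of $K$, of all $u_b$, and of all $v_a$. Let
$(Jf)(x)=\int_0^xf$. Expanding $K(t,x)$ in powers of $x-t$ gives
$V=\sum_{r=p}^dA_r(x)J^r$. Here $A_p=Q$, and $A_r=O(x^{m-r})$ on $(0,1/2]$. For
$\gamma\in\C^\nu\setminus\{0\}$, set
\[
 v=\sum_a\gamma_av_a,\qquad f=(1-zV)^{-1}v,\qquad
 \lambda=wQ^{1/p},\qquad Y=(\lambda^rJ^rf)_{1\le r\le d}.
\]
Then
\begin{equation}\label{eq:fY}
 f=v+\ee^{\ii\phi}\Bigl(Y_p+\sum_{r>p}\frac{A_r}{Q\lambda^{r-p}}Y_r\Bigr).
\end{equation}
We also have $Y_r'=\lambda Y_{r-1}+r(\lambda'/\lambda)Y_r$, where $Y_0=f$. On
the part of $(0,1/2]$ where $x\lambda\ge1$, it follows that
\begin{equation}\label{eq:system}
 Y'=\lambda\bigl((C_\phi+\mathcal E)Y+v\,\mathbf e_1\bigr),
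 \qquad \mathcal E=O\Bigl(\frac1{x\lambda}\Bigr),
\end{equation}
where $C_\phi Y=(\ee^{\ii\phi}Y_p,Y_1,\dots,Y_{d-1})$. Note that
$x\lambda\asymp wx^{m/p}$.

The nonzero eigenvalues of $C_\phi$ are the $\mu_j$. They are simple, with
eigenvectors $(\mu_j^{-r})_{1\le r\le d}$. Let $E^+(\phi)$ be the span of the
eigenvectors with $j<\nu$, and let $E^-(\phi)$ be the complementary invariant
subspace.

\begin{lemma}\label{lem:cone}
There is $c>0$ such that, as $w\to\infty$, uniformly in $\phi$ and $\gamma$,
the vector $Y=Y(1/2)$ satisfies
\[
 \operatorname{dist}(Y,E^+(\phi))=o(|Y|),\qquad |Y|\ge\ee^{cw}|\gamma|.
\]
\end{lemma}

\begin{proof}
Fix $c$ with $0<c<\rho\int_{1/4}^{1/2}Q^{1/p}$. It suffices to show that every
sequence of triples $(w,\phi,\gamma)$ with $w\to\infty$ has a subsequence along
which the assertions hold. We may assume that $\phi\to\phi_0$. We replace
$C_\phi$ by $C=C_{\phi_0}$, which changes $\mathcal E$ by $o(1)$.

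Write $Y=Y^++Y^-$ according to $E^\pm(\phi_0)$. Choose a Hermitian inner
product for which these two spaces are orthogonal and
\[
 \re(CY^+,Y^+)\ge\rho_+|Y^+|^2,\qquad \re(CY^-,Y^-)\le\rho|Y^-|^2.
\]
Normalize $v_a=x^{s_a}+\cdots$, where $s_a$ is its order at $0$, and put
\[
 \tau=w^{-p/m},\qquad g(x)=\sum_a|\gamma_a|x^{s_a}.
\]
Then $v=O(g)$ and $g'/g=O(1/x)$. After scaling $\gamma$ and passing to a
subsequence, we may assume that $g(\tau)=1$ and
$\gamma_a\tau^{s_a}\to\beta_a$. Not all $\beta_a$ are zero.

\medskip\noindent
\emph{Step 1: an invariant cone.}
Fix a small $\delta>0$. Call a point $x$ \emph{good} if
\[
 |Y^-(x)|<\delta|Y^+(x)|\qquad\text{and}\qquad g(x)<\delta^2|Y^+(x)|.
\]
If $\xi_0$ and then $w$ are large enough, we have $\|\mathcal E\|\le\delta^2$
and $g'/g\le\delta^2\lambda$ on $[\tau\xi_0,1/2]$. At any point of this
interval where the two inequalities hold weakly, \eqref{eq:system} gives
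\[
 |Y^+|'\ge\lambda\bigl(\rho_+-O(\delta^2)\bigr)|Y^+|,\qquad
 |Y^-|'\le\lambda\bigl(\rho|Y^-|+O(\delta^2)|Y^+|\bigr).
\]
Therefore $|Y^-|/|Y^+|$ has negative derivative when it equals $\delta$, and
$g/|Y^+|$ has negative derivative throughout. So if $\tau\xi_0$ is good, then
every point of $[\tau\xi_0,1/2]$ is good, and $|Y^+|'\ge\rho\lambda|Y^+|$
there. In that case
\[
 |Y^-(1/2)|<\delta|Y^+(1/2)|,\qquad
 |Y^+(1/2)|\ge g(1/4)\exp\Bigl(\rho w\int_{1/4}^{1/2}Q^{1/p}\Bigr).
\]
Since $g(1/4)\asymp|\gamma|$ and $\delta$ is arbitrary, the lemma will follow
once we find arbitrarily large $\xi_0$ such that $\tau\xi_0$ is good for all
large $w$.

\medskip\noindent
\emph{Step 2: the scaling limit.}
In the variable $\xi=x/\tau$, the operator $zV$ has kernel
$\ee^{\ii\phi}\tau^{1-m}K(\tau t,\tau\xi)$. This tends to
$\ee^{\ii\phi_0}\hat K(t,\xi)$ locally uniformly. By the Neumann series and
\eqref{eq:r}, the function $f(\tau\xi)$ tends locally uniformly on $[0,\infty)$
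to
\[
 \hat f(\xi)=\Psi(\ee^{\ii\phi_0/m}\xi),\qquad
 \Psi=\sum_a\beta_a\ee^{-\ii s_a\phi_0/m}\Phi_a,\qquad
 \Phi_a(\xi)=\sum_{n\ge0}\xi^{s_a+mn}\prod_{i=0}^{n-1}r(s_a+mi).
\]
Put $\hat\lambda=(Q_0\xi^{m-p})^{1/p}$. Then $Y(\tau\xi)$ tends to
$\hat Y=(\hat\lambda^rJ^r\hat f)_r$, and $g(\tau\xi)$ tends to the polynomial
$\hat g=\sum_a|\beta_a|\xi^{s_a}$. The vector $\hat Y$ satisfies the analogues
of \eqref{eq:fY} and \eqref{eq:system} for the kernel $\hat K$. Its error
matrix tends to $0$ as $\xi\to\infty$, and its inhomogeneous term is bounded by
$\hat g$.

\medskip\noindent
\emph{Step 3: growth of the limit.}
Let $\ell(\xi)=\int_0^\xi\hat\lambda=(p/m)Q_0^{1/p}\xi^{m/p}$. The coefficients
of $\Phi_a$ are positive, and the $n$-th one is
$(Q_0/m^p)^n\,n!^{-p}\,\ee^{o(n)}$. Hence $\Phi_a$ is entire, and
$\log\Phi_a(\xi)\sim\ell(\xi)$ as $\xi\to+\infty$. In particular, the indicator
\[
 H(\theta)=\limsup_{\xi\to+\infty}
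 \frac{\log|\Psi(\ee^{\ii\theta}\xi)|}{\ell(\xi)}
\]
is at most $1$.

We have $\Phi_a(\ee^{2\pi\ii j/m}\xi)=\ee^{2\pi\ii js_a/m}\Phi_a(\xi)$. The
$s_a$ are distinct modulo $m$, so the Vandermonde matrix
$(\ee^{2\pi\ii js_a/m})_{0\le j<\nu,\,1\le a\le\nu}$ is invertible. Each
$\beta_a\Phi_a(\xi)$ is thus a constant linear combination of the values
$\Psi(\ee^{2\pi\ii j/m}\xi)$ with $0\le j<\nu$. It follows that
$H(2\pi j/m)=1$ for at least one such $j$.

The indicator of an entire function of order $m/p$ is trigonometrically convex.
In particular, if it attains its maximum at $\theta_0$, then
\[
 H(\theta)\ge H(\theta_0)\cos\Bigl(\frac mp(\theta-\theta_0)\Bigr)
 \qquad\text{for }\frac mp|\theta-\theta_0|<\pi;
\]
see \cite[Chapter~I, \S16]{Levin}. Taking $\theta_0=2\pi j/m$ and
$\theta=\phi_0/m$, we obtain
\begin{equation}\label{eq:lower}
 \limsup_{\xi\to+\infty}\frac{\log|\hat f(\xi)|}{\ell(\xi)}
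 \ge\cos\frac{\phi_0-2\pi j}{p}\ge\rho_+.
\end{equation}

\medskip\noindent
\emph{Step 4: entering the cone.}
Suppose that the pair $(\hat Y,\hat g)$ has no good point beyond some value of
$\xi$. Then $|\hat Y^+|\le|\hat Y^-|/\delta+\hat g/\delta^2$ from there on, and
the differential system gives
\[
 |\hat Y^-|'\le\hat\lambda\bigl((\rho+o(1))|\hat Y^-|+O(\hat g)\bigr).
\]
By Gronwall's inequality, $|\hat Y|\le\exp((\rho+o(1))\ell)$. By \eqref{eq:fY},
the same bound holds for $|\hat f|$. This contradicts \eqref{eq:lower}. So
$(\hat Y,\hat g)$ has arbitrarily large good points $\xi_0$. Goodness is
defined by strict inequalities, so Step~2 shows that $\tau\xi_0$ is good for
large $w$.
\end{proof}

We now prove the proposition. For $\gamma'\in\C^\nu\setminus\{0\}$, put
\[
 u=\sum_b\gamma'_bu_b,\qquad f^*=(1-zV^*)^{-1}u,\qquad
 Z=\bigl((\lambda^r(J^*)^rf^*)(1/2)\bigr)_{1\le r\le d}.
\]
After the reflection $x\mapsto1-x$, Lemma~\ref{lem:cone} applies to $Z$, with
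the same space $E^+(\phi)$. We decrease $c$ so that it serves for both
$Y=Y(1/2)$ and $Z$.

Substituting $u=f^*-zV^*f^*$ on $[1/2,1]$ gives
\[
 \gamma'^{\mathsf T}\mathbf M(z)\gamma
 =\int_0^{1/2}uf+\int_{1/2}^1f^*v
 +z\int_{1/2}^1\int_0^{1/2}f^*(x)K(t,x)f(t)\dd t\dd x.
\]
Expand $u$, $v$, and $K$ in Taylor series at $1/2$. The first two integrals are
$O(|\gamma'||Y|)$ and $O(|\gamma||Z|)$, so both are $O(\ee^{-cw}|Y||Z|)$. The
terms of lowest degree in $K$ are
\[
 Q(1/2)\frac{(x-t)^{p-1}}{(p-1)!}
 =Q(1/2)\sum_{r+s=p+1}\frac{(\frac12-t)^{r-1}}{(r-1)!}\,
 \frac{(x-\frac12)^{s-1}}{(s-1)!},
\]
and each additional degree costs a factor $O(1/w)$. Hence
\begin{equation}\label{eq:pairing}
 \gamma'^{\mathsf T}\mathbf M(z)\gamma
 =\frac{\ee^{\ii\phi}}{\lambda(1/2)}\bigl(B(Y,Z)+O(|Y||Z|/w)\bigr),
 \qquad B(Y,Z)=\sum_{r=1}^pY_rZ_{p+1-r}.
\end{equation}

On the eigenvectors for $\mu_i$ and $\mu_j$, the form $B$ takes the value
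$p\mu_i^{-p-1}\delta_{ij}$. So it is nondegenerate on $E^+(\phi)$, uniformly in
$\phi$. By Lemma~\ref{lem:cone}, the map $\gamma'\mapsto Z$ is injective, and
its $\nu$-dimensional image is at distance $o(1)$ from $E^+(\phi)$. Given
$\gamma$, we can therefore choose $\gamma'$ with $|B(Y,Z)|\ge c_1|Y||Z|$, where
$c_1>0$ is a constant. For large $w$, equation \eqref{eq:pairing} then gives
\[
 |\gamma'^{\mathsf T}\mathbf M(z)\gamma|
 \ge c_2w^{-1}\ee^{2cw}|\gamma||\gamma'|\ge\ee^{cw}|\gamma||\gamma'|.
\]
This proves Proposition~\ref{prop:estimate}.

\section{Differential transcendence}\label{sec:dt}

Both criteria below linearize a differential equation at a solution. We use the
following standard observation. If a relation $P(t,f,f',\dots,f^{(r)})=0$ has
the least possible total degree in the unknowns $Y_0,\dots,Y_r$, then the
partial derivatives $\partial P/\partial Y_i$ do not all vanish at $f$.

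\subsection{A criterion from the growth of the coefficients}

The next theorem strengthens the coefficient criterion of~\cite{LLX}, which
assumes $s=1$, positive coefficients, and a limit for consecutive ratios. The
linearization follows~\cite{LLX} and Borinsky~\cite{Bor}. We dispense with the
ratio limit by working near suitable local maxima of the coefficients.

\begin{theorem}\label{thm:growth}
Let $s\ge1$ be an integer, and let $f=\sum f_nt^n\in\Q[[t]]$ satisfy
\[
 0<K=\limsup_{n\to\infty}\left(\frac{|f_n|}{n!^s}\right)^{1/n}<\infty.
\]
If $f$ is D-algebraic, then $K$ is algebraic.
\end{theorem}

\begin{proof}
Let $\vartheta=t\,\mathrm d/\mathrm dt$. There is a nonzero polynomial $P$ with
$P(t,f,\vartheta f,\dots,\vartheta^rf)=0$. This is a rational linear condition
on the coefficients of $P$, so we can take $P\in\Q[t,Y_0,\dots,Y_r]$. Choose it
with least total degree $d$ in the $Y_i$. Write $\sum_jh_{ij}t^j$ for the value
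of $\partial P/\partial Y_i$ at $f$, and put
\[
 E=\max\{i-sj:h_{ij}\ne0\},\qquad
 \chi(X)=\sum_{i-sj=E}h_{ij}X^j\in\Q[X]\setminus\{0\}.
\]

Let $u_n=f_n/(n!^sK^n)$, so that $\limsup|u_n|^{1/n}=1$. Given
$\varepsilon>0$, take a large $n_0$ with
$|u_{n_0}|\ge\ee^{-\varepsilon n_0/2}$, and let $N$ be an index $m$ that
maximizes $|u_m|\ee^{-\varepsilon|m-n_0|}$. Then $u_N\ne0$, and the triangle
inequality gives
\begin{equation}\label{eq:peak}
 |u_m|\le|u_N|\,\ee^{\varepsilon|m-N|}\qquad(m\ge0).
\end{equation}
Moreover $N\to\infty$ as $n_0\to\infty$, because for fixed $m$ the maximized
quantity is $O(\ee^{-\varepsilon n_0})$. We thus obtain a sequence of indices
$N\to\infty$ satisfying \eqref{eq:peak} with $\varepsilon\to0$. Along a
subsequence, $u_{N+l}/u_N\to U_l$ for every $l\in\Z$. Here $U_0=1$ and
$|U_l|\le1$.

Fix $M>rd-E$, and let $g=\sum_{n\ge M}f_nt^n$. Expand the differential equation
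about the polynomial $f-g$. The result consists of a polynomial in $t$, a part
linear in $g$, and finitely many constant multiples of terms
\begin{equation}\label{eq:nonlinear}
 t^a(\vartheta^{i_1}g)\cdots(\vartheta^{i_q}g),\qquad 2\le q\le d.
\end{equation}
Fix $l$, put $n=N+l$, extract the coefficient of $t^n$, and divide by
$n!^sK^nn^Eu_N$. The polynomial contributes nothing for large $N$. The
coefficients of the linear part are polynomials that agree with
$\sum_jh_{ij}t^j$ modulo $t^M$, and $i-sj<E$ whenever $j\ge M$. So the linear
part tends to
\begin{equation}\label{eq:limitrec}
 \sum_{i-sj=E}h_{ij}K^{-j}U_{l-j}.
\end{equation}

The coefficient of $t^n$ in \eqref{eq:nonlinear} is at most
$n^{rd}\sum|f_{n_1}\cdots f_{n_q}|$ in absolute value, where the sum is over
$n_1+\dots+n_q=n-a$ with all $n_i\ge M$. At the cost of a factor $q$, assume
that $n_1$ is largest, and put $j=n-n_1$. For large $n$ we have
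$M\le j\le n/\beta$, where $\beta=2d/(2d-1)$. Therefore
\[
 \left(\frac{n_1!\cdots n_q!}{n!}\right)^s\le\binom nj^{-1}
 \le\Bigl(\frac jn\Bigr)^j\le\Bigl(\frac jn\Bigr)^M\beta^{M-j}.
\]
Fix $\delta>0$ with $\ee^{2\delta}<\beta$. By \eqref{eq:peak} and the bound
$u_m=O(\ee^{\delta m})$, we have
$|u_{n_1}\cdots u_{n_q}|=O(|u_N|\ee^{2\delta j})$. Each $j$ arises from at most
$(j+1)^d$ tuples. After division, the contribution of \eqref{eq:nonlinear} is
thus
\[
 O\Bigl(n^{rd-E-M}\sum_{j\ge M}j^{M+d}(\ee^{2\delta}/\beta)^j\Bigr)=o(1).
\]

Hence \eqref{eq:limitrec} vanishes for all $l\in\Z$. A recurrence with constant
coefficients that has a nonzero bounded solution on $\Z$ has a characteristic
root of modulus $1$. So $\chi$ has a root of modulus $1/K$. The modulus of an
algebraic number is algebraic, and the theorem follows.
\end{proof}

\subsection{A criterion from the poles}

Klazar~\cite{Kl} and Bostan, Di Vizio, and Raschel~\cite{BDR} proved the
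differential transcendence of several ordinary generating functions, including
those of the Bell, Bernoulli, and tangent numbers, by means of difference
equations. No such equation is available here. We use instead a principle from
\'Ecalle's theory of resurgence~\cite{Ec}: each singularity of the Borel
transform yields a solution of the linearized equation. We give a direct proof
in the case we need.

\begin{theorem}\label{thm:poles}
Let $N\ge2$ be an integer. Suppose that $\sum c_nz^n$ converges near $0$ and
extends to a meromorphic function on $\C$ with infinitely many poles. Then, for
$e\in\{0,1\}$, the series
\[
 f(t)=\sum_{n\ge0}\frac{(Nn)!}{n!^e}\,c_nt^n
\]
is differentially transcendental.
\end{theorem}

\begin{proof}
Suppose that $f$ is D-algebraic. Put $s=N-e$ and $\varphi(w)=w^{-1}f(w^{-s})$.
Then $\varphi$ is D-algebraic as well. Choose a nonzero
$P\in\C[w,Y_0,\dots,Y_r]$ of least total degree in the $Y_i$ such that
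\[
 P[\varphi]:=P(w,\varphi,\varphi',\dots,\varphi^{(r)})=0.
\]
The series $H_i=(\partial P/\partial Y_i)[\varphi]\in\C((w^{-1}))$ are not all
zero. Let $w^D$ be the highest power of $w$ that occurs in them, and put
$\chi(X)=\sum_i([w^D]H_i)X^i\ne0$. We shall show that $\chi$ has infinitely
many roots.

\medskip\noindent
\emph{Step 1: the Borel transform.}
The Borel transform sends $w^{-\alpha}$ to $\sigma^{\alpha-1}/\Gamma(\alpha)$.
It sends $\varphi$ to
\[
 \tilde\varphi(\sigma)=\sum_n\beta_nc_n\sigma^{sn},
\]
where $\beta_n=1$ if $e=0$ and $\beta_n=\binom{Nn}{n}$ if $e=1$. Let
$b(y)=\sum\beta_ny^n$. For $e=0$, this function has only a simple pole at
$y_0=1$. For $e=1$, we have $b=B/(N-(N-1)B)$, where $B=1+yB^N$. In this case
$b$ is algebraic, and its only finite nonzero singular point, on any sheet, is
$y_0=(N-1)^{N-1}/N^N$. Near $y_0$ it is the sum of a holomorphic function and
$(y-y_0)^{-1/2}$ times a nonvanishing holomorphic function.

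The principal part at a pole $\zeta$ contributes $r_\zeta(n)\zeta^{-n}$ to
$c_n$, where $r_\zeta$ is a nonzero polynomial. It contributes
\begin{equation}\label{eq:summand}
 r_\zeta\Bigl(y\frac{\mathrm d}{\mathrm dy}\Bigr)b(y)\Big|_{y=\sigma^s/\zeta}
\end{equation}
to $\tilde\varphi$. In any disk, $\tilde\varphi$ is therefore a finite sum of
functions \eqref{eq:summand} and a holomorphic function. Call $\omega$
\emph{singular} if $\omega^s=y_0\zeta$ for some pole $\zeta$. There are
infinitely many singular points, and we claim that each satisfies
$\chi(-\omega)=0$.

A rotation of $w$ rotates the singular points and the roots of $\chi$ by the
same angle. So we may assume that $\omega>0$. Choose $R>\omega$ such that no
singular point has modulus $R$, and let $\omega_1,\dots,\omega_J$ be the
singular points in $(0,R)$. Choose a small $\theta>0$ such that the sector
$|\arg\sigma|\le\theta$, $|\sigma|\le R$ contains no other singular point, and
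such that all $\omega_j$ are less than $R_0=R\cos\theta$. We may decrease
$\theta$ once more in Step~3.

\medskip\noindent
\emph{Step 2: truncated Laplace transforms.}
Consider the smooth functions on $[1,\infty)$ whose derivatives of all orders
have at most polynomial growth. We work modulo the ideal $\mathcal N$ of those
functions each of whose derivatives is $O(w^A\ee^{-R_0w})$ for some $A$.

Let $\mathcal G$ be the set of series $w^M\psi$, where $M\ge0$ is an integer
and $\psi=\sum_{\alpha\ge1}\psi_\alpha w^{-\alpha}$, with
$\alpha\in\frac12\Z$. We require that the Borel transform $\tilde\psi$ converge
near $0$ and continue analytically along both segments
$(0,R\ee^{\pm\ii\theta}]$. Define
\[
 S^\pm(w^M\psi)=w^M\int_0^{R\ee^{\pm\ii\theta}}
 \ee^{-w\sigma}\tilde\psi(\sigma)\dd\sigma\pmod{\mathcal N}.
\]
Integration by parts shows that this does not depend on $M$. Products of series
correspond to convolutions along the segments, and $\mathrm d/\mathrm dw$
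corresponds to multiplication by $-\sigma$. Hence $\mathcal G$ is a
differential $\C[w]$-algebra, and $S^+$ and $S^-$ are homomorphisms of such
algebras. By Watson's lemma, the image of a series has that series as its
asymptotic expansion.

Let $\mathcal T$ be the algebra of finite sums
$\sum_{\lambda\ge0}\ee^{-\lambda w}\psi_\lambda$ with
$\psi_\lambda\in\mathcal G$, modulo the terms with $\lambda\ge R_0$. The maps
$S^\pm$ extend to $\mathcal T$. They are injective, since the term with the
least $\lambda$ determines the asymptotic behavior of the image.

\medskip\noindent
\emph{Step 3: the jump.}
We show that there are nonzero $\eta_j\in\mathcal G$ with
\begin{equation}\label{eq:jump}
 S^+\varphi=S^-\varphi+\sum_{j=1}^J\ee^{-\omega_jw}S^-\eta_j,
 \qquad S^+\eta_j=S^-\eta_j.
\end{equation}
Integrals over the arc $|\sigma|=R$, $|\arg\sigma|\le\theta$ lie in
$\mathcal N$. By Cauchy's theorem, $S^+\varphi-S^-\varphi$ is thus a sum of
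loop integrals around the intervals $[\omega_j,R]$, one for each function
\eqref{eq:summand} that is singular in $(0,R)$.

If $e=0$, the $j$-th integral is a residue. It equals $\ee^{-\omega_jw}$ times
a nonzero polynomial, which we take as $\eta_j$.

If $e=1$, put $\tau=\sigma-\omega_j$. The function \eqref{eq:summand} has the
form $\psi_0(\tau)+\tau^{-1/2-m}\psi_1(\tau)$, where $m=\deg r_\zeta$, both
$\psi_0$ and $\psi_1$ are holomorphic near $[0,\infty)$, and $\psi_1(0)\ne0$.
Only the second term contributes. Integrate by parts $m+1$ times and collapse
the loop. Modulo $\mathcal N$, the integral becomes
\[
 \ee^{-\omega_jw}\,w^{m+1}\int_0^R\ee^{-w\tau}\tau^{1/2}\psi_2(\tau)\dd\tau,
\]
where $\psi_2$ is holomorphic near $[0,\infty)$ and $\psi_2(0)\ne0$. Let
$\eta_j$ be $w^{m+1}$ times the series with Borel transform
$\tau^{1/2}\psi_2$. Take $\theta$ so small that each of the finitely many
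$\psi_2$ is holomorphic on the sector. Then \eqref{eq:jump} holds.

\medskip\noindent
\emph{Step 4: linearization.}
Put $\eta=\sum_j\ee^{-\omega_jw}\eta_j\in\mathcal T$. For every integer $n$,
equation \eqref{eq:jump} gives
\[
 S^+(\varphi+n\eta)=S^-(\varphi+(n+1)\eta).
\]
Since $S^\pm$ are homomorphisms and $S^-$ is injective, $P[\varphi+n\eta]=0$
implies $P[\varphi+(n+1)\eta]=0$. By induction, $P[\varphi+n\eta]=0$ for all
$n\ge0$. The left side is a polynomial in $n$, so its linear coefficient
$\sum_iH_i\eta^{(i)}$ vanishes. Separating the exponentials, we obtain
\[
 \sum_iH_i\,\frac{\mathrm d^i}{\mathrm dw^i}
 \bigl(\ee^{-\omega_jw}\eta_j\bigr)=0\qquad(1\le j\le J).
\]
The coefficient of the highest possible power of $w$ in this identity is
$\chi(-\omega_j)$ times the leading coefficient of $\eta_j$. Thus
$\chi(-\omega_j)=0$ for all $j$. This proves the claim and contradicts
$\chi\ne0$.
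\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Parts (i) and (ii) are Proposition~\ref{prop:easy}.

Let $\mathcal B$ be a comb. Theorem~\ref{thm:comb} and Stirling's formula give
\[
 \lim_{n\to\infty}\left(\frac{a_n}{n!^k}\right)^{1/n}=(4kL)^k,
\]
and this number is transcendental. Apply Theorem~\ref{thm:growth} to $O(t)$
with $s=k$, and to $F(t)$ with $s=k-1\ge1$. It shows that both series are
differentially transcendental.

Let $\mathcal B$ be a zigzag. By Theorem~\ref{thm:zigzag}, we can apply
Theorem~\ref{thm:poles} to $A(z)$ with $N=2k$. The cases $e=0$ and $e=1$ are
the series $O(t)$ and $F(t)$. This proves (iii).

Finally, in classes (A) and (H) the sequence $(a_n)$ is P-recursive, because
algebraic series are D-finite and a rational ratio gives a first-order
recurrence. If $(a_n)$ is P-recursive, then $O$ and $F$ are D-finite, and hence
D-algebraic. Together with (iii), this gives the stated equivalences.\qed

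\end{document}
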